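\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{cylinder}{Cylinder Identity}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}[1]{\bigskip\noindent\emph{#1.}}

\title[Thurston's pullback map via flat cylinders]{Thurston's pullback map and the characterization of all rational maps via flat cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

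\begin{document}

\begin{abstract}
We prove that on any flat sphere the modulus of a curve relative to four generic points is the sum of the moduli of all flat cylinders, in all directions, in its homotopy class. It follows that Thurston's linear transformation on curves computes the pullback of complex structures with no error term. We deduce a topological characterization of rational maps among all branched covers of the sphere, with no hypothesis on the post-critical set.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is an identity for flat spheres, the Cylinder Identity. The Gr\"otzsch inequality says that the moduli of disjoint annuli in one homotopy class add up to at most the modulus of the class. We show that on a sphere with four marked points this becomes an equality once we add the flat cylinders in every direction, even though cylinders in different directions cross each other.

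The motivation comes from Thurston's characterization of rational maps. A branched cover of the sphere acts in two ways: nonlinearly on complex structures, and linearly on weighted simple closed curves. The proofs of Thurston's theorem by Douady--Hubbard \cite{DH} and by Belk--Margalit--Winarski \cite{BMW} compare the two actions up to an error that grows with the degree and with the number of marked points. The Cylinder Identity gives an exact comparison. This lets us characterize all rational maps, post-critically finite or not, by the linear action.

\subsection{Thurston's characterization of rational maps}
All of our branched covers preserve orientation, and we allow degree 1. Let $f\colon S^2\to S^2$ be a branched cover of degree $d$, and let $P$ be a finite set that contains the critical values and satisfies $f(P)\subseteq P$. For simple closed curves $\gamma$ and $\delta$ in $S^2\setminus P$, set
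\begin{equation}\label{eq:T}
T_f(\gamma,\delta)=\sum_{\delta'}\frac1{\deg f|\delta'},
\end{equation}
where $\delta'$ runs over the components of $f^{-1}(\delta)$ that are homotopic to $\gamma$. Restricted to essential curves, this matrix is \emph{Thurston's linear transformation}. The following is Thurston's theorem, in the form given in \cite{BMW}; see also \cite{BCT,DH}.

\begin{theorem}[Thurston]\label{thm:thurston}
Suppose that $d>1$ and that the orbifold of $f$ is not the $(2,2,2,2)$-orbifold. Then $f$ is isotopic rel $P$ to a map conjugate to a rational map if and only if no nonzero weighted multicurve $\Gamma$ satisfies $T_f\Gamma\geq\Gamma$.
\end{theorem}

\p{The error term} Write $\mu_X(\gamma,P)$ for the supremum of the moduli of the annuli in $S^2\setminus P$ homotopic to $\gamma$, measured in a complex structure $X$. The central estimate in the proof of Theorem~\ref{thm:thurston} concerns a stable multicurve $\Gamma$ that contains every curve of large modulus. It states that
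\begin{equation}\label{eq:error}
\mu_{f^*X}(\gamma,P)\leq\sum_{\delta\in\Gamma}T_f(\gamma,\delta)\,\mu_X(\delta,P)+b\qquad(\gamma\in\Gamma),
\end{equation}
where $b$ is a constant multiple of $d|P|+1$; see \cite[Theorem 7.1]{DH} and \cite[Lemma 5.3]{BMW}. This estimate gives nothing when the post-critical set is infinite.

\p{Infinite post-critical sets} Theorem~\ref{thm:thurston} has been extended to maps whose infinite critical orbits lie in prescribed holomorphic pieces, such as attracting basins \cite{CT,ZJ}, Siegel disks \cite{Zhang}, and Herman rings \cite{Wang}. Some extra hypothesis is needed: Cui--Jiang--Sullivan found a branched cover that has no obstructing multicurve and is not equivalent to a rational map \cite{CJS}. There are also metric criteria for expanding maps \cite{BM,HP}, and D.~Thurston's criterion by elastic graphs in the hyperbolic post-critically finite case \cite{DT}. For arbitrary branched covers there is Sullivan's analytic criterion, that the iterates be uniformly quasiregular \cite{Sullivan}. We know of no earlier criterion in terms of $T_f$ that covers all rational maps.

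\subsection{The Cylinder Identity}
To state the identity we need flat structures and the weights that they assign to curves.

\p{Flat structures} A \emph{flat structure} $q$ on $S^2$ is a pair of transverse measured foliations, where 1-pronged singularities are allowed. This is topological data, and it can be pulled back by any branched cover. It determines a singular Euclidean metric and a complex structure $X$. Equivalently, $q$ is a nonzero meromorphic quadratic differential on $X$ with at most simple poles.

A \emph{closed geodesic} of $q$ is a closed straight line, in any direction, that avoids the singularities. Closed geodesics are simple, and they sweep out countably many flat cylinders. We define a measure $m_q$ on the set of closed geodesics by giving a parallel family of height $H$ and circumference $L$ the mass $H/L$. So the mass of a cylinder is its modulus.

\p{Weights and visibility} A \emph{quadruple} is a set $Q$ of four points of $S^2$. A simple closed curve in $S^2\setminus Q$ is \emph{essential} if it has two points of $Q$ on each side. The \emph{weight} of an essential curve $\gamma$ is
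\[
W_q(\gamma,Q)=m_q\{\text{closed geodesics homotopic to $\gamma$ in $S^2\setminus Q$}\}.
\]
The homotopies may cross the singularities of $q$ outside $Q$, so infinitely many directions can contribute. We say that $Q$ is \emph{visible} for $q$ if at least one closed geodesic is essential in $S^2\setminus Q$.

\begin{cylinder}
Let $q$ be a flat structure on $S^2$ with complex structure $X$. If a quadruple $Q$ is visible for $q$, then
\[
\mu_X(\gamma,Q)=W_q(\gamma,Q)
\]
for every essential curve $\gamma$ in $S^2\setminus Q$. The visible quadruples are open and dense.
\end{cylinder}

The moduli $\mu_X(\gamma,Q)$ determine the cross-ratio of $Q$. So the identity expresses the uniformizing map of any flat sphere through sums of heights divided by circumferences.

\p{Examples} A \emph{pillowcase} is the quotient of a flat torus by $z\mapsto-z$. If $q$ is a pillowcase and $Q$ is its set of corners, then each $\gamma$ has one cylinder and the identity is classical. If instead $Q$ is the image of the points of order 3, then $Q$ is not visible \cite{BF}, so the hypothesis cannot be dropped. Every neighborhood of this quadruple contains quadruples for which the identity holds.

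\subsection{The characterization of all rational maps}
Now let $f$ be any branched cover of $S^2$. Given a quadruple $Q$, we define $T_f(\gamma,\delta)$ by \eqref{eq:T}, taking homotopies in $S^2\setminus Q$. This makes sense whenever $\delta$ avoids $f(Q)$ and the critical values, hence for $m_q$-almost every $\delta$.

\begin{theorem}[Pullback formula]\label{thm:pullback}
Let $f$ be a branched cover of $S^2$, and let $q$ be a flat structure with complex structure $X$. For each quadruple $Q$, either the integral below vanishes for every essential $\gamma$, or
\[
\mu_{f^*X}(\gamma,Q)=\int T_f(\gamma,\delta)\,dm_q(\delta)
\]
for every essential $\gamma$. The second alternative holds for an open and dense set of quadruples.
\end{theorem}

For instance, on the square pillowcase the measure $m_q$ spreads the mass $1/(2a^2+2b^2)$ uniformly over the closed geodesics of slope $a/b$, in lowest terms. The integral can be read off from the way these curves lift.

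\p{Obstructions} Fix $f$ and $q$. For $n\geq0$ let
\[
W_n(\gamma,Q)=\int T_{f^n}(\gamma,\delta)\,dm_q(\delta),
\]
so that $W_0=W_q$. The \emph{size} of a quadruple $Q$ that is visible for $q$ is $\sup_\gamma W_0(\gamma,Q)$. We say that $q$ is \emph{obstructed} for $f$ if there are visible quadruples $Q_j$ of bounded size, essential curves $\gamma_j$, and times $n_j$ with
\[
W_{n_j}(\gamma_j,Q_j)\to\infty.
\]
As in Theorem~\ref{thm:thurston}, an obstruction consists of weighted simple closed curves whose lifts carry too much weight. No complex structure appears in the definition.

\begin{theorem}[Characterization of all rational maps]\label{thm:char}
A branched cover $f$ of $S^2$ is topologically conjugate to a rational map if and only if it has an unobstructed flat structure. More precisely, for each flat structure $q$, with complex structure $X$, the following are equivalent:
\begin{enumerate}
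\item $f$ is conjugate to a rational map by a quasiconformal map $X\to\hat\C$,
\item there is a $C$ so that $W_n(\gamma,Q)\leq C\,W_0(\gamma,Q)$ for all $n$, all $Q$ visible for $q$, and all essential $\gamma$, and
\item $q$ is unobstructed for $f$.
\end{enumerate}
Moreover, $f$ is holomorphic on $X$ if and only if $W_1\leq W_0$ on all quadruples visible for $q$.
\end{theorem}

Nothing is assumed here about critical orbits or expansion. On the other hand, Theorem~\ref{thm:char} is not a finite criterion. It asks for a flat structure, which must pass infinitely many tests, and we give no procedure for finding one.

\p{Marked spheres} With four marked points, the pullback formula says that Thurston's pullback map $\sigma_f\colon\Teich(S^2,P)\to\Teich(S^2,P)$ is a restriction of his linear transformation.

\begin{corollary}\label{cor:four}
Suppose that $|P|=4$, that $P$ contains $f(P)$ and the critical values of $f$, and that some essential curve has an essential lift. Then for all $X$ and all essential $\gamma$,
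\[
\mu_{\sigma_f(X)}(\gamma,P)=\sum_\delta T_f(\gamma,\delta)\,\mu_X(\delta,P),
\]
where $\delta$ runs over all homotopy classes of essential curves. The point $X$ is fixed by $\sigma_f$ if and only if the vector $\mu_X(\,\cdot\,,P)$ is fixed by $T_f$.
\end{corollary}

So in this case the error in \eqref{eq:error} is exactly the contribution of the curves that cross $\Gamma$. For larger marked sets we use
\[
\overline W_n(\gamma,Q)=\limsup_{Q'\to Q}W_n(\gamma,Q'),
\]
which disposes of invisible quadruples. The error in the first statement below is independent of the degree and of the marked set.

\begin{corollary}\label{cor:marked}
Let $f$ be a branched cover of $S^2$, and let $q$ be any flat structure, with complex structure $X$.
\begin{enumerate}
\item Let $P$ be any closed set, and let $\gamma$ be a simple closed curve in $S^2\setminus P$ with at least two points of $P$ on each side. If $\mu=\mu_{(f^n)^*X}(\gamma,P)$ exceeds $1$, then
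\[
\mu\leq\inf_Q\overline W_n(\gamma,Q)\leq\mu+1,
\]
where $Q$ runs over the quadruples in $P$ for which $\gamma$ is essential.
\item Let $f$ and $P$ be as in Theorem~\ref{thm:thurston}. Then $\sigma_f$ has a fixed point $X_*$ if and only if the numbers $\overline W_n(\gamma,Q)$ with $Q\subseteq P$ are bounded. In that case $\overline W_n(\gamma,Q)\to\mu_{X_*}(\gamma,Q)$.
\end{enumerate}
\end{corollary}

\p{The strategy} We prove the Cylinder Identity for all affine deformations of $q$ at once. These form a disk. On this disk the modulus of $\gamma$ is a positive harmonic function and the modulus of each cylinder is a Poisson kernel. The difference between the two sides of the identity, which we call the \emph{defect}, is then a nonnegative harmonic function.

We bound the defect logarithmically in terms of the shortest saddle connection. By a theorem of Eskin--Masur \cite{EM}, it follows that the defect is the Poisson integral of its boundary values. By a theorem of Chaika--Eskin \cite{CE}, almost every Teichm\"uller ray in the disk returns arbitrarily close to $q$. We use this to show that the boundary values vanish unless the cross-ratio of $Q$ is constant on the disk.

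\p{Comparison to earlier work} Several parts of this picture were known.
\begin{enumerate}
\item Keeping one term of the series in Corollary~\ref{cor:four} gives the familiar estimate for the action of $\sigma_f$ on horoballs; see \cite{CFPP}.
\item Koch--Pilgrim--Selinger proved that $\sigma_f$ is constant exactly when no curve has an essential lift \cite{KPS}. Bogomolov--Fu classified the quadruples of torsion points on a pillowcase that have constant cross-ratio, starting from a condition equivalent to invisibility \cite{BF}.
\item Proposition~\ref{prop:log} is a form of Minsky's decomposition of an annulus into flat and expanding parts \cite{Minsky}. We prove it directly because we need the flat part to appear with coefficient exactly 1.
\item The last step in the proof of Theorem~\ref{thm:char} is Sullivan's criterion. The new point is that weights of curves suffice to verify it.
\end{enumerate}
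The Cylinder Identity resembles McShane's identity \cite{McShane}. It also resembles an identity of Wang--Xue that relates the length spectra of a hyperbolic surface before and after puncturing \cite{WX}; their sum runs over hyperbolic geodesics that need not be simple. We use neither result.

\subsection{Overview of the paper} Sections~\ref{sec:poisson}, \ref{sec:log}, and~\ref{sec:rec} supply the three ingredients of the proof, which come from potential theory, flat geometry, and ergodic theory. Section~\ref{sec:proof} combines them to prove the Cylinder Identity and the pullback formula. Section~\ref{sec:char} proves Theorem~\ref{thm:char}, and Section~\ref{sec:marked} proves the two corollaries.

\section{Cylinders are Poisson kernels}\label{sec:poisson}

This section leads up to Proposition~\ref{prop:harmonic}, which shows that the defect is nonnegative and harmonic. Through Section~\ref{sec:rec} we fix a flat structure $q$ of area 1 with complex structure $X$, an ordered quadruple $Q$, and an essential curve $\gamma$. The modulus of the annulus $r<|z|<s$ is $\frac1{2\pi}\log(s/r)$.

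\p{Cylinders and saddle connections} Let $Z$ be the union of $Q$ with the set of singularities of $q$. From now on, a \emph{cylinder of $q$} is a maximal open cylinder of closed geodesics that avoids $Z$. The cylinders in any one direction are disjoint and finite in number. We have
\[
W_q(\gamma,Q)=\sum_{C\simeq\gamma}\md(C),
\]
where the sum is over the cylinders homotopic to $\gamma$ in $S^2\setminus Q$.

A \emph{saddle connection} is a straight segment with endpoints in $Z$ and interior disjoint from $Z$. Let $\ell(q)$ be the length of the shortest one. A simple closed curve in $S^2\setminus Z$ with at least two points of $Z$ on each side has length at least $\ell(q)$. Indeed, when pulled tight it becomes either a nonempty chain of saddle connections or a closed geodesic, and a closed geodesic has the same length as the chain that forms one boundary of its cylinder.

\p{Spheres with four marked points} Given a complex structure $Y$ on $S^2$, the double cover branched over $Q$ is a torus. Fix an oriented basis for its homology whose first element is a lift of $\gamma$, and normalize the periods to be $1$ and $\tau$. Then $\tau$ identifies $\Teich(S^2,Q)$ biholomorphically with the upper half-plane $\HH$. The cross-ratio of $Q$ is $\Lambda(\tau)$, where $\Lambda\colon\HH\to\C\setminus\{0,1\}$ is a universal covering map.

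In this description $(Y,Q)$ is a pillowcase of area $\frac12\im\tau$. It is filled by a horizontal cylinder of circumference 1 homotopic to $\gamma$, and every curve homotopic to $\gamma$ has length at least 1. By the length--area inequality, an annulus homotopic to $\gamma$ has modulus at most its area. Therefore
\begin{equation}\label{eq:imtau}
\mu_Y(\gamma,Q)=\tfrac12\im\tau.
\end{equation}
The same argument gives the \emph{Gr\"otzsch inequality}: disjoint annuli homotopic to $\gamma$ in $S^2\setminus Q$ have total modulus at most $\mu_Y(\gamma,Q)$.

\p{The Teichm\"uller disk} Away from $Z$, the flat structure has charts $z$ with $q=dz^2$, well defined up to sign and translation. For $k$ in the unit disk $\D$, the charts $z+k\bar z$ define a flat structure $q_k$. Its complex structure $X_k$ has Beltrami coefficient $k\,\bar q/|q|$ with respect to $X$. By the Ahlfors--Bers theorem, the period $\tau(k)$ of $(X_k,Q)$ is holomorphic in $k$. We set
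\[
\lambda_q(k)=\Lambda(\tau(k))\qquad\text{and}\qquad u(k)=\mu_{X_k}(\gamma,Q).
\]
By \eqref{eq:imtau}, the function $u$ is positive and harmonic. The \emph{defect} is
\[
h(k)=u(k)-W_{q_k}(\gamma,Q).
\]

\begin{proposition}\label{prop:harmonic}
The defect $h$ is a nonnegative harmonic function on $\D$. If $Q$ is visible for $q$, then $\lambda_q$ is not constant.
\end{proposition}

\begin{proof}
All of the $q_k$ have the same cylinders. Let $C$ be a cylinder whose core curve has displacement vector $v\in\C$ in the charts of $q$. In $q_k$ its circumference is $|v+k\bar v|$, and its area is multiplied by $1-|k|^2$. The modulus of a flat cylinder is its area divided by the square of its circumference. So the modulus of $C$ in $X_k$ is
\begin{equation}\label{eq:kernel}
\md(C)\,\Pi_\xi(k),\qquad\text{where}\quad \Pi_\xi(k)=\frac{1-|k|^2}{|k-\xi|^2}\quad\text{and}\quad\xi=-v/\bar v.
\end{equation}
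Here $\Pi_\xi$ is the Poisson kernel, and distinct directions give distinct points $\xi\in\partial\D$.

Let $c_\xi$ be the sum of $\md(C)$ over the cylinders $C\simeq\gamma$ in the direction corresponding to $\xi$. These cylinders are disjoint, so the Gr\"otzsch inequality gives $u\geq c_\xi\Pi_\xi$ on $\D$. By Herglotz's theorem, every nonnegative harmonic function is the Poisson integral of a unique finite positive measure on $\partial\D$. Applying this to $u-c_\xi\Pi_\xi$, we see that the measure for $u$ has mass at least $c_\xi$ at $\xi$. This holds for each $\xi$, and so
\[
u(k)\geq\sum_\xi c_\xi\Pi_\xi(k)=W_{q_k}(\gamma,Q).
\]
The sum is harmonic by Harnack's theorem, which proves the first statement.

If $Q$ is visible, choose $\gamma$ so that some $c_\xi$ is positive. Then $u$ is unbounded, so $\tau$ is not constant. As $\Lambda$ is locally injective, $\lambda_q$ is not constant.
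\end{proof}

\section{The defect is logarithmic}\label{sec:log}

A single cylinder can have modulus of order $\ell(q)^{-2}$. The next proposition shows that the defect is far smaller. We write $\log^+x=\max\{\log x,0\}$.

\begin{proposition}\label{prop:log}
There is a constant $K$, depending only on $|Z|$, so that
\[
\mu_X(\gamma,Q)\leq W_q(\gamma,Q)+K\left(1+\log^+\frac1{\ell(q)}\right).
\]
\end{proposition}

\p{Round annuli} We call an annulus in $\hat\C$ \emph{round} if it has the form $r<|z|<s$. The following lemma is classical.

\begin{lemma}\label{lem:round}
An annulus of modulus $M>1$ that separates $0$ from $\infty$ contains a round annulus of modulus at least $M-1$.
\end{lemma}

\begin{proof}
Let $r$ be the largest value of $|z|$ on the complementary component containing $0$, and let $s$ be the smallest value on the other component. There is nothing to prove if $r=0$ or $s=\infty$. Otherwise Teichm\"uller's modulus theorem \cite[Chapter 4]{Ahlfors} gives $2\pi M\leq\log(16(1+s/r))$. Since $\log32<2\pi$, we have $s>r$ and $2\pi(M-1)\leq\log(s/r)$.
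\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $N=|Z|$ and $\ell=\ell(q)$. We may assume $\mu_X(\gamma,Q)>1$. Identify $X$ with $\hat\C$ so that $0$ and $\infty$ are points of $Q$ on opposite sides of $\gamma$. By Lemma~\ref{lem:round} there is a round annulus in $\hat\C\setminus Q$ that is homotopic to $\gamma$ and has modulus at least $\mu_X(\gamma,Q)-1$. Cut it along the concentric circles through the points of $Z$. We obtain at most $N$ round annuli that avoid $Z$ and have the same total modulus.

Let $A=\{r<|z|<s\}$ be one of them. We will show that one of the following holds, with $K'$ depending only on $N$:
\begin{itemize}
\item $\md(A)\leq K'(1+\log^+(1/\ell))$, or
\item $A$ contains a parallel family of closed geodesics, homotopic to its core, of mass at least $\md(A)-K'$.
\end{itemize}
Families in different annuli are disjoint, so summing over the annuli proves the proposition.

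Set $B=32e^N$. We may assume $s/r\geq B^3$, since otherwise the first alternative holds. Factoring the rational function $q/dz^2$ gives
\[
q=c\,z^nR(z)\,\frac{dz^2}{z^2},\qquad R(z)=\prod_{0<|a|\leq r}\Bigl(1-\frac az\Bigr)^{n_a}\prod_{s\leq|a|<\infty}\Bigl(1-\frac za\Bigr)^{n_a},
\]
where $c\neq0$, $n\in\Z$, and $n_a$ is the order of $q$ at $a\in Z$. The orders are at least $-1$ and sum to $-4$, so $\sum|n_a|\leq2N$. Using the principal logarithm of each factor, define $S=\exp(\frac12\log R)$ on $A$. For $2r\leq|z|\leq s/2$ we have
\[
|\log S(z)|\leq2N\max\{r/|z|,\,|z|/s\}.
\]
It follows that $|S|\leq e^N$ on this annulus, and that $|S-1|\leq\frac12$ on
\[
A'=\{Br\leq|z|\leq s/B\}.
\]

\medskip\noindent\emph{Case 1: $n\neq0$.} Replacing $z$ by $1/z$ if necessary, we may assume $n\geq1$. Let $L(t)=|c|^{1/2}t^{n/2}$, so that the flat metric on $A'$ is $L(|z|)\,|S(z)|\,|dz|/|z|$. The circle $|z|=Br$ has length at most $3\pi L(Br)$. It has two points of $Q$ on each side, so $3\pi L(Br)\geq\ell$. The ring $s/(2B)<|z|<s/B$ has area at least $\frac14(2\pi\log2)L(s/(2B))^2$. As the total area is 1, this gives $L(s/(2B))\leq1$. Therefore
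\[
\Bigl(\frac{s}{2B^2r}\Bigr)^{1/2}\leq\frac{L(s/(2B))}{L(Br)}\leq\frac{3\pi}{\ell},
\]
and the first alternative holds.

\medskip\noindent\emph{Case 2: $n=0$.} Let $S=\sum_j b_jz^j$ be the Laurent expansion on $A$. The coefficient $b_0$ is the mean of $S$ over a circle in $A'$, so $|b_0|\geq\frac12$. For $j\geq1$, Cauchy's estimates on $|z|=s/2$ and $|z|=2r$ give $|b_j|\leq e^N(2/s)^j$ and $|b_{-j}|\leq e^N(2r)^j$. So on $A'$ we have
\[
\sum_{j\neq0}|b_jz^j|\leq2e^N\sum_{j\geq1}(2/B)^j\leq\tfrac14.
\]
Put $z=e^w$, and on the strip $\log(Br)<\re w<\log(s/B)$ define
\[
\Phi(w)=w+\sum_{j\neq0}\frac{b_j}{j\,b_0}\,e^{jw}.
\]
Then $q=c\,b_0^2\,d\Phi^2$ and $\Phi(w+2\pi i)=\Phi(w)+2\pi i$. Also $|\Phi'-1|\leq\frac12$ and $|\Phi(w)-w|\leq\frac12$. Since the strip is convex, $\Phi$ is injective. Its image contains every $w_0$ with
\[
\log(Br)+1<\re w_0<\log(s/B)-1,
\]
because $w\mapsto w_0+w-\Phi(w)$ is a contraction of the closed disk of radius $\frac12$ about $w_0$. The vertical lines in this narrower strip correspond under $\Phi$ to closed geodesics of $q$ that go once around $A$. Their mass is $\md(A)-(1+\log B)/\pi$, so the second alternative holds.
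\end{proof}

\section{Recurrence and boundary values}\label{sec:rec}

Here we prove two statements. Proposition~\ref{prop:rec} transfers two theorems about translation surfaces to our marked flat sphere, and Proposition~\ref{prop:inner} uses it to find the boundary values of $u$.

\p{The action of $\SL_2(\R)$} A matrix $A\in\SL_2(\R)$ acts on flat structures by post-composition with charts. Write $Az=\alpha z+\beta\bar z$, where $|\alpha|^2-|\beta|^2=1$. Then $A\cdot q$ differs from $q_{\beta/\alpha}$ only by a rotation and a scaling. Computing the Beltrami coefficient of $Az+k\overline{Az}$, we find
\begin{equation}\label{eq:equiv}
\lambda_{A\cdot q}=\lambda_q\circ M_A,\qquad\text{where}\quad M_A(k)=\frac{\beta+k\bar\alpha}{\alpha+k\bar\beta}.
\end{equation}
The map $M_A$ is an automorphism of $\D$. Let $g_t=\operatorname{diag}(e^t,e^{-t})$ and let $r_\theta$ be rotation by $\theta$. Then
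\begin{equation}\label{eq:ray}
M_{g_tr_\theta}(0)=e^{-2i\theta}\tanh t.
\end{equation}

\p{Two theorems on translation surfaces} Let $Y$ be a closed translation surface of genus at least 2, that is, a Riemann surface with a nonzero holomorphic 1-form. Let $\ell(Y)$ be the length of its shortest saddle connection between zeros. The following statements hold for \emph{every} $Y$.
\begin{itemize}
\item Eskin--Masur \cite[Theorem 5.2]{EM}: the integrals $\int_0^{2\pi}\ell(g_tr_\theta Y)^{-1}\,d\theta$ are bounded for $t\geq0$. (They prove this with a higher power of $1/\ell$.)
\item Chaika--Eskin \cite[Theorem 1.1]{CE}, building on Eskin--Mirzakhani--Mohammadi \cite{EMM}: there is a probability measure $\nu$ whose support is the closure of $\SL_2(\R)\cdot Y$ in its stratum, so that for each continuous $\varphi$ of compact support and almost every $\theta$,
\[
\frac1T\int_0^T\varphi(g_tr_\theta Y)\,dt\to\int\varphi\,d\nu.
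\]
\end{itemize}
Apply the second statement to a sequence of bump functions shrinking to $Y$. It shows that for almost every $\theta$ there are $t_j\to\infty$ with $g_{t_j}r_\theta Y\to Y$.

\p{Labeled flat spheres} Let $\cS$ be the space of flat spheres of area 1 with distinct points labeled by $Z$, having the same cone angles at these points as $q$ and no other singularities. We take them up to isomorphisms that preserve the quadratic differential and the labels. A quadratic differential on the sphere is determined up to scale by its divisor. So $\cS$ is a circle bundle over the moduli space of spheres with $|Z|$ labeled points.

\begin{proposition}\label{prop:rec}
\leavevmode
\begin{enumerate}
\item The integrals $\int_0^{2\pi}\ell(g_tr_\theta\cdot q)^{-1}\,d\theta$ are bounded for $t\geq0$.
\item For almost every $\theta$ there are $t_j\to\infty$ with $g_{t_j}r_\theta\cdot q\to q$ in $\cS$.
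\end{enumerate}
\end{proposition}

\begin{proof}
We construct a translation surface from which both $q$ and its labels can be recovered. Let $\alpha_z\geq\pi$ be the cone angle of $q$ at $z\in Z$. Choose even integers $e_z\geq4$ so that the numbers $e_z\alpha_z$ are distinct. The orbifold with these orders is hyperbolic, so its fundamental group has a torsion-free normal subgroup of finite index. Since each $e_z$ is even, the holonomy $\pi_1(S^2\setminus Z)\to\{\pm1\}$ of $q$ factors through the orbifold group. We intersect our subgroup with its kernel.

The result is a finite regular branched cover $p\colon Y\to S^2$, with deck group $G$, that has local degree $e_z$ over $z$ and satisfies $p^*q=\omega^2$ for a holomorphic 1-form $\omega$. The cone angle over $z$ is $e_z\alpha_z\geq4\pi$, so the zero set of $\omega$ is exactly $p^{-1}(Z)$. Hence $\ell(AY)=\ell(A\cdot q)$ for all $A\in\SL_2(\R)$, and the first statement follows from the Eskin--Masur theorem.

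Let $G'$ be the finite group of all conformal automorphisms of $Y$ that preserve $\omega^2$. We claim that $G'=G$. The group $G'$ preserves cone angles, so it preserves each fiber $p^{-1}(z)$ with $z\in Z$. Thus the map $S^2=Y/G\to Y/G'$, of degree $D=[G':G]$, is totally ramified at each point of $Z$. The Riemann--Hurwitz formula gives $2D-2\geq|Z|(D-1)\geq4(D-1)$, and so $D=1$.

For almost every $\theta$, the Chaika--Eskin theorem gives $t_j\to\infty$ so that $Y_j=g_{t_j}r_\theta Y$ converges to $Y$. Let $q^j=g_{t_j}r_\theta\cdot q$. The lengths $\ell(q^j)=\ell(Y_j)$ are bounded below. By the length--area inequality, an annulus in $S^2\setminus Z$ with at least two points of $Z$ on each side has modulus at most $\ell(q^j)^{-2}$ in $q^j$. By Mumford's compactness criterion, we may pass to a subsequence so that $q^j$ converges to some $q'\in\cS$.

For large $j$, identify the labeled sphere of $q^j$ with that of $q'$ by a homeomorphism close to the identity. There are only finitely many regular covers of $S^2\setminus Z$ of degree $|G|$, so we may assume that all of the $Y_j$ correspond to the same one. After a further subsequence fixing the sign of the 1-form, the $Y_j$ converge to the corresponding cover $Y'$ of $q'$. Therefore $Y'$ is isomorphic to $Y$ as a translation surface.

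The isomorphism carries the deck group of $Y'$ into $G'=G$, and onto $G$ because the orders agree. So it descends to an isomorphism from $q'$ to $q$. It preserves labels, since in both covers the points over $z$ are the ones with cone angle $e_z\alpha_z$. Thus $q'=q$ in $\cS$.
\end{proof}

\begin{proposition}\label{prop:inner}
If $\lambda_q$ is not constant, then $u$ has radial limit $0$ at almost every point of $\partial\D$.
\end{proposition}

\begin{proof}
By the theorems of Fatou and Riesz, the holomorphic map $\tau\colon\D\to\HH$ has a finite nontangential limit at almost every point of $\partial\D$. Fix $\theta$ so that $\tau$ has such a limit $\tau^*$ at $e^{-2i\theta}$ and so that Proposition~\ref{prop:rec}(2) holds. By \eqref{eq:imtau}, it suffices to show that $\tau^*$ is real.

Let $q^j=g_{t_j}r_\theta\cdot q$ and $M_j=M_{g_{t_j}r_\theta}$, and fix $k\in\D$. Regard $q^j$ and $q$ as quadratic differentials on $\hat\C$, with three points of $Q$ placed at $0$, $1$, and $\infty$. Since $q^j\to q$, the Beltrami coefficients $k\,\overline{q^j}/|q^j|$ converge almost everywhere to $k\,\bar q/|q|$. So the normalized solutions of the Beltrami equation converge uniformly on the sphere. The fourth point of $Q$ converges as well. Using \eqref{eq:equiv}, we obtain
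\[
\Lambda\bigl(\tau(M_j(k))\bigr)=\lambda_{q^j}(k)\to\lambda_q(k).
\]

The hyperbolic distance from $M_j(k)$ to $M_j(0)$ does not depend on $j$. By \eqref{eq:ray}, the points $M_j(k)$ therefore tend nontangentially to $e^{-2i\theta}$, and so $\tau(M_j(k))\to\tau^*$. If $\tau^*$ were in $\HH$, we would have $\lambda_q(k)=\Lambda(\tau^*)$ for every $k$, contrary to the hypothesis.
\end{proof}

\section{Proof of the Cylinder Identity and the pullback formula}\label{sec:proof}

We now assemble the three ingredients. We need one more classical fact: if a harmonic function on $\D$ has bounded $L^2$ means over the circles centered at $0$, then it is the Poisson integral of its radial limits \cite[Chapter 11]{Rudin}.

\begin{proof}[Proof of the Cylinder Identity]
Neither side changes when $q$ is scaled, so we take $q$ to have area 1. Fix $Q$ and $\gamma$. By Proposition~\ref{prop:harmonic}, the defect $h$ is harmonic and $0\leq h\leq u$. Apply Proposition~\ref{prop:log} to $g_tr_\theta\cdot q$, which has area 1 and the same set $Z$. By \eqref{eq:ray} and the inequality $(1+\log^+x)^2\leq4(1+x)$, we have
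\[
h(e^{-2i\theta}\tanh t)^2\leq4K^2\left(1+\frac1{\ell(g_tr_\theta\cdot q)}\right).
\]
By Proposition~\ref{prop:rec}(1), the $L^2$ means of $h$ are bounded. So $h$ is the Poisson integral of its radial limits.

Suppose that $\lambda_q$ is not constant. By Proposition~\ref{prop:inner}, the radial limits of $u$, and hence those of $h$, vanish almost everywhere. Thus $h=0$. At $k=0$ this says that $\mu_X(\gamma,Q)=W_q(\gamma,Q)$; in particular the weight is positive and $Q$ is visible. Conversely, if $Q$ is visible then $\lambda_q$ is not constant, by Proposition~\ref{prop:harmonic}. This proves the identity. It also shows that $Q$ is visible if and only if its cross-ratio in some $X_k$ differs from its cross-ratio in $X$.

The last condition is open in $Q$. Suppose that it fails on a nonempty open set of quadruples. Holding three points fixed and moving the fourth, we see that the identity map $X\to X_{1/2}$ agrees with a M\"obius transformation on an open set. This is impossible, because its Beltrami coefficient has absolute value $\frac12$ almost everywhere. So the visible quadruples are dense.
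\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
The flat structure $f^*q$ has complex structure $f^*X$. By the Cylinder Identity, it is enough to show that
\begin{equation}\label{eq:lift}
W_{f^*q}(\gamma,Q)=\int T_f(\gamma,\delta)\,dm_q(\delta).
\end{equation}
Let $E$ be the finite set consisting of $f(Q)$, the critical values of $f$, and the singularities of $q$. Only countably many closed geodesics of $q$ meet $E$, and only countably many closed geodesics of $f^*q$ meet $f^{-1}(E)$. We discard these null sets.

Over $S^2\setminus E$ the map $f$ is a finite covering and a local isometry. So the remaining closed geodesics of $f^*q$ are exactly the components of the preimages of the remaining closed geodesics of $q$. If a flat cylinder avoids $E$ and a component of its preimage covers it with degree $e$, then that component has the same height and $e$ times the circumference. Its mass is therefore divided by $e$, which is \eqref{eq:lift}.
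\end{proof}

\section{Proof of the characterization}\label{sec:char}

In this section we prove Theorem~\ref{thm:char}. We write $X^n=(f^n)^*X$. By \eqref{eq:lift} and Proposition~\ref{prop:harmonic},
\begin{equation}\label{eq:Wn}
W_n(\gamma,Q)\leq\mu_{X^n}(\gamma,Q)
\end{equation}
for all $Q$ and $\gamma$. By Theorem~\ref{thm:pullback}, there is an open dense set $\mathcal V_n$ of quadruples where equality holds for all $\gamma$. The set $\mathcal V_0$ consists of the quadruples visible for $q$.

\p{Conformal size} For a complex structure $Y$, let $s_Y(Q)=\max_\gamma\mu_Y(\gamma,Q)$. By \eqref{eq:imtau}, this is half the largest imaginary part in the $\SL_2(\Z)$-orbit of $\tau$. So it is a continuous and proper function of the cross-ratio of $Q$ in $\C\setminus\{0,1\}$. On $\mathcal V_0$, the function $s_X$ is the size defined in the introduction.

\p{Sullivan's criterion} A branched cover of $\hat\C$ is $K$-\emph{quasiregular} if it is a $K$-quasiconformal homeomorphism followed by a rational map. Sullivan proved that if all iterates of $f$ are $K$-quasiregular for a single $K$, then $f$ is quasiconformally conjugate to a rational map \cite{Sullivan}; see also \cite[Chapter 5]{BrF}, and \cite{Tukia} for degree 1.

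\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{(1) implies (2).} If the conjugacy is $K$-quasiconformal, then each $f^n$ is $K^2$-quasiregular on $X$. So the identity map $X\to X^n$ is $K^2$-quasiconformal. For $Q\in\mathcal V_0$ we get
\[
W_n(\gamma,Q)\leq\mu_{X^n}(\gamma,Q)\leq K^2\mu_X(\gamma,Q)=K^2\,W_0(\gamma,Q).
\]

\medskip\noindent\emph{(2) implies (3).} This is immediate from the definition of an obstruction.

\medskip\noindent\emph{(3) implies (1).} Let $E$ be a compact neighborhood in $\C\setminus\{0,1\}$ of the left half of the unit circle. Choose $a$ so that the open set $\mathcal U=\{Q: s_X(Q)<a\}$ contains every quadruple that has a cross-ratio in $E$. Since $q$ is unobstructed, there is a $b$ with $W_n(\gamma,Q)\leq b$ for all $n$, all $Q\in\mathcal U\cap\mathcal V_0$, and all $\gamma$. Thus $s_{X^n}\leq b$ on $\mathcal U\cap\mathcal V_0\cap\mathcal V_n$. This set is dense in $\mathcal U$, so $s_{X^n}\leq b$ on all of $\mathcal U$. By properness there is an $H$, independent of $n$, so that for $Q\in\mathcal U$ every cross-ratio of $Q$ in $X^n$ has absolute value at most $H$.

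Identify $X$ and $X^n$ with $\hat\C$, and let $\phi\colon\hat\C\to\hat\C$ be the identity map $X\to X^n$ in these coordinates, normalized to fix $\infty$. Let $y$ and $z$ lie on a circle centered at $x\in\C$. If they subtend an angle of at least $\pi/2$, then $(y-x)/(z-x)$ lies in $E$. This number is a cross-ratio of $\{x,y,z,\infty\}$, and so
\[
|\phi(y)-\phi(x)|\leq H\,|\phi(z)-\phi(x)|.
\]
Any two points of the circle make angles of at least $\pi/2$ with the midpoint of the longer arc between them. So the same inequality holds for all $y$ and $z$ on the circle, with $H^2$ in place of $H$. By the metric definition of quasiconformality, $\phi$ is $K$-quasiconformal, with $K$ depending only on $H$.

The map $f^n\colon X^n\to X$ is holomorphic. Hence $f^n\colon X\to X$ is $K$-quasiregular for every $n$, and Sullivan's criterion gives (1).

\medskip\noindent\emph{Topological conjugacy.} If $f$ has an unobstructed flat structure, then it is conjugate to a rational map, by the above. Conversely, if $f$ is conjugate to a rational map, then it is holomorphic for some complex structure $X$. Every flat structure with complex structure $X$ satisfies (1), and so is unobstructed.

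\medskip\noindent\emph{Holomorphicity.} If $f$ is holomorphic on $X$, then $X^1=X$, and \eqref{eq:Wn} gives $W_1\leq W_0$ on $\mathcal V_0$. For the converse we use the following fact:
\begin{equation}\label{eq:determine}
\text{if $\mu_Y(\gamma,Q)\leq\mu_X(\gamma,Q)$ for all $\gamma$, then $Y=X$ in $\Teich(S^2,Q)$.}
\end{equation}
To see this, give $X$ the pillowcase structure with corners at $Q$. Its Teichm\"uller disk is all of $\Teich(S^2,Q)$, so $Y=X_k$ for some $k$. By \eqref{eq:kernel}, the ratios $\mu_Y(\gamma,Q)/\mu_X(\gamma,Q)$ are the numbers $\Pi_\xi(k)$ for a dense set of $\xi\in\partial\D$. If $k\neq0$, some of these exceed 1. This proves \eqref{eq:determine}.

Now suppose $W_1\leq W_0$ on $\mathcal V_0$. By \eqref{eq:determine}, the identity map $X\to X^1$ preserves the cross-ratio of every quadruple in the dense set $\mathcal V_0\cap\mathcal V_1$. So it is a M\"obius transformation, and $f$ is holomorphic on $X$.
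\end{proof}

\section{Marked spheres}\label{sec:marked}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Let $q$ be a pillowcase structure on $X$ with corners at $P$. Its cylinders correspond bijectively to the homotopy classes $\delta$ of essential curves, and the cylinder for $\delta$ has modulus $\mu_X(\delta,P)$. So for $Q=P$, the integral in Theorem~\ref{thm:pullback} is the stated series. By hypothesis it is nonzero for some $\gamma$, so it equals $\mu_{f^*X}(\gamma,P)$ for every $\gamma$. The statement about fixed points now follows from \eqref{eq:determine}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marked}]
The modulus $\mu_{X^n}(\gamma,Q)$ is continuous in $Q$, and \eqref{eq:Wn} is an equality on a dense set. Therefore
\[
\overline W_n(\gamma,Q)=\mu_{X^n}(\gamma,Q)
\]
for every quadruple $Q$.

In the first statement, the left inequality holds because an annulus that avoids $P$ also avoids $Q$. For the right inequality, identify $X^n$ with $\hat\C$ so that $0$ and $\infty$ are points of $P$ on opposite sides of $\gamma$. By Lemma~\ref{lem:round}, some round annulus in $\hat\C\setminus P$ is homotopic to $\gamma$. Enlarge it to a maximal round annulus $A=\{r<|z|<s\}$ that avoids $P$. Each side contains at least two points of $P$, so $0<r<s<\infty$, and there are $a,b\in P$ with $|a|=r$ and $|b|=s$. Let $Q=\{0,a,b,\infty\}$. Every round annulus separating $\{0,a\}$ from $\{b,\infty\}$ lies in $A$. A second application of Lemma~\ref{lem:round} gives
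\[
\mu_{X^n}(\gamma,Q)\leq\md(A)+1\leq\mu+1.
\]

For the second statement, note that $X^n$ represents $\sigma_f^n(X)$ in $\Teich(S^2,P)$. We use a dichotomy from the proof of Thurston's theorem: either $\sigma_f$ has a fixed point and every orbit converges to it, or no orbit stays in a compact subset of moduli space \cite[Propositions 3.1 and 4.2]{BMW}. In the first case, $\mu_{X^n}(\gamma,Q)\to\mu_{X_*}(\gamma,Q)$ and the sizes $s_{X^n}(Q)$ are bounded for $Q\subseteq P$. In the second case, the cross-ratio of some $Q\subseteq P$ fails to stay in a compact subset of $\C\setminus\{0,1\}$, and so $s_{X^n}(Q)$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, 1973.

\bibitem{BMW} J.~Belk, D.~Margalit, and R.~R. Winarski, \emph{Thurston's theorem and the Nielsen--Thurston classification via Teichm\"uller's theorems}, arXiv:2309.06993.

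\bibitem{BF} F.~Bogomolov and H.~Fu, \emph{On the $\mathrm{PGL}_2$-invariant quadruples of torsion points of elliptic curves}, arXiv:1902.08801.

\bibitem{BM} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem{BrF} B.~Branner and N.~Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge Univ. Press, 2014.

\bibitem{BCT} X.~Buff, G.~Cui, and L.~Tan, \emph{Teichm\"uller spaces and holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol.~IV, Eur. Math. Soc., 2014.

\bibitem{CFPP} J.~W. Cannon, W.~J. Floyd, W.~R. Parry, and K.~M. Pilgrim, \emph{Nearly Euclidean Thurston maps}, Conform. Geom. Dyn. 16 (2012).

\bibitem{CE} J.~Chaika and A.~Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015).

\bibitem{CJS} G.~Cui, Y.~Jiang, and D.~Sullivan, \emph{On geometrically finite branched coverings I, II}, Complex dynamics and related topics, New Stud. Adv. Math. 5, Int. Press, 2003.

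\bibitem{CT} G.~Cui and L.~Tan, \emph{A characterization of hyperbolic rational maps}, Invent. Math. 183 (2011).

\bibitem{DH} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993).

\bibitem{EM} A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem{HP} P.~Ha\"issinsky and K.~M. Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque 325 (2009).

\bibitem{KPS} S.~Koch, K.~M. Pilgrim, and N.~Selinger, \emph{Pullback invariants of Thurston maps}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{McShane} G.~McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. 132 (1998).

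\bibitem{Minsky} Y.~N. Minsky, \emph{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. 35 (1992).

\bibitem{Rudin} W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem{Sullivan} D.~Sullivan, \emph{Conformal dynamical systems}, Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem{DT} D.~P. Thurston, \emph{A positive characterization of rational maps}, Ann. of Math. 192 (2020).

\bibitem{Tukia} P.~Tukia, \emph{On two-dimensional quasiconformal groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980).

\bibitem{Wang} X.~Wang, \emph{A decomposition theorem for Herman maps}, Adv. Math. 267 (2014).

\bibitem{WX} Y.~Wang and Y.~Xue, \emph{The Brownian loop measure on Riemann surfaces and applications to length spectra}, preprint, 2024.

\bibitem{Zhang} G.~Zhang, \emph{Dynamics of Siegel rational maps with prescribed combinatorics}, preprint, 2008.

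\bibitem{ZJ} G.~Zhang and Y.~Jiang, \emph{Combinatorial characterization of sub-hyperbolic rational maps}, Adv. Math. 221 (2009).

\end{thebibliography}

\end{document}
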